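\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ex}{{\rm ex}}
\newcommand{\CT}{CT}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On subgraphs of the complete transposition graph with a forbidden even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CT_n$ be the graph on the permutations of $\{1,2,\ldots,n\}$ in
which two permutations are adjacent if they differ by a transposition.
Cao, Lv, Wang and Zhou showed that a $C_{2l}$-free subgraph of $\CT_n$
has a vanishing fraction of the edges unless $l\in\{2,3,5\}$. We settle
the three remaining cases by showing that a positive fraction of the
edges can be kept while avoiding $C_4$, $C_6$ and $C_{10}$
simultaneously. The same holds in every Cayley graph generated by
transpositions. For $C_4$ alone, we show that the largest such fraction
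lies between $1/4$ and $1/\sqrt3+o(1)$.
\end{abstract}

\section{Introduction and Results}

For graphs $G$ and $H$, let $\ex(G,H)$ be the largest number of edges
in a subgraph of $G$ that contains no copy of $H$. Given a sequence of
host graphs $G_n$, we say that $H$ has {\it positive density\/} in $G_n$
if $\ex(G_n,H)/e(G_n)$ is bounded away from $0$, and {\it zero
density\/} if this ratio tends to $0$.

The best known case is that of even cycles in the hypercube $Q_n$.
Taking every second layer of edges shows that $C_4$ has positive
density. Chung~\cite{chung} proved that $C_6$ has positive density and
that $C_{4k}$ has zero density for $k\ge2$. Conder~\cite{conder} raised
the lower bound for $C_6$ to $1/3$. F\"uredi and \"Ozkahya~\cite{fo}
proved that $C_{4k+2}$ has zero density for $k\ge3$. The last cycle,
$C_{10}$, was decided only recently. Grebennikov and Marciano~\cite{gm}
showed that it has positive density, using a construction of Ellis,
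Ivan and Leader~\cite{eil} and a reduction of Axenovich, Martin and
Winter~\cite{amw}. See Peji\'c~\cite{pejic} for later work on $C_{10}$.

The {\it complete transposition graph\/} $\CT_n$ has vertex set $S_n$,
and $\sigma$ is adjacent to $\sigma t$ for every transposition $t$. It
is bipartite and has $\frac12{n\choose2}n!$ edges. Cao, Lv, Wang and
Zhou~\cite{clwz} studied $\ex(\CT_n,C_{2l})$. They proved that $C_{2l}$
has zero density when $l=4$ or $l\ge6$, and they gave constant upper
bounds for $l=2,3$. Their results leave open whether $C_4$, $C_6$ and
$C_{10}$ have positive density.

Any $m$ disjoint transpositions generate a copy of $Q_m$, so upper
bounds pass from the hypercube to $\CT_n$ (Lemma~\ref{l5} below). The
previously available bounds are listed in Table~\ref{tab}. We know of no
earlier positive lower bound for any of the three cycles.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
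\hline\hline
$H$ & Upper bound on $\ex(\CT_n,H)/e(\CT_n)$ & Reference\\
\hline
$C_4$ & $3/4$ & \cite{clwz}\\
$C_4$ & $0.59089+o(1)$ & \cite{zhou} and Lemma~\ref{l5}\\
\hline
$C_6$ & $\sqrt2-1+o(1)$ & \cite{clwz}\\
$C_6$ & $0.36577+o(1)$ & \cite{baber} and Lemma~\ref{l5}\\
\hline
$C_{2l}$, $l=4$ or $l\ge6$ & $o(1)$ & \cite{clwz}\\
\hline
\end{tabular}
\caption{Earlier bounds, and consequences of bounds for the hypercube}
\label{tab}
\end{table}

In this paper we complete the classification.

\begin{theorem}\label{t1}
Every subgraph $G$ of $\CT_n$ has a subgraph with at least
$10^{-9}e(G)$ edges that contains none of $C_4$, $C_6$, $C_{10}$.
Consequently, for $l\ge2$, the cycle $C_{2l}$ has positive density in
$\CT_n$ if and only if $l\in\{2,3,5\}$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem~\ref{t1} applies, with the same constant, to every Cayley
graph of $S_n$ generated by transpositions, such as the star graph and
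the bubble-sort graph. Since $Q_m$ is a subgraph of $\CT_{2m}$, it also
contains the corresponding statement for the hypercube, which is an
ingredient of its proof.
\item Unlike upper bounds, lower bounds do not pass automatically from
$Q_n$ to $\CT_n$, because transpositions that do not commute create
additional short cycles. We map a quarter of the edges of $\CT_n$ to
hypercubes in eight ways. The main step, Lemma~\ref{l4}, implies that
each cycle of length $4$, $6$ or $10$ in a layer is detected by at least
one of the eight maps.
\item We have not tried to optimize the constant.
\end{enumerate}

For the two shortest cycles we obtain much better constants.

\begin{theorem}\label{t2}
For $n\ge3$, we have
\[
\frac14\le\frac{\ex(\CT_n,C_4)}{e(\CT_n)}\le\frac1{\sqrt3}+\frac1{n-1}.
\]
\end{theorem}

Since $1/\sqrt3<0.5774$, the upper bound improves on both bounds for
$C_4$ in Table~\ref{tab} when $n$ is large.

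\begin{theorem}\label{t3}
Every subgraph $G$ of $\CT_n$ has a subgraph with at least $e(G)/16$
edges that contains neither $C_4$ nor $C_6$.
\end{theorem}

Section~2 contains the lemmas, and the theorems are proved in
Section~3. Some remaining questions are collected in Section~4.

\section{Lemmas}

We start in the hypercube. For a finite set $U$ and $1\le k\le|U|$, the
{\it layer\/} $L_k(U)$ is the graph whose edges are the pairs
$\{A,A\cup\{x\}\}$ with $A\subset U$, $|A|=k-1$ and $x\in U\setminus A$.
We call $x$ the {\it letter\/} of this edge. A closed walk in a layer
gives a cyclic word of letters. The walk is {\it reduced\/} if no two
cyclically consecutive letters are equal.

Each letter is alternately added and removed, and the walk alternately
goes up and down. Hence each letter occurs an even number of times, and
successive occurrences are at odd distance. In a reduced walk this
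distance is at least $3$. It follows that:
\begin{itemize}
\item there is no reduced closed walk of length $4$;
\item a reduced closed walk of length $6$ has word $abcabc$;
\item in a reduced closed walk of length $10$, each letter that occurs
does so exactly twice.
\end{itemize}
A {\it hexagon\/} in a layer is a cycle with the six vertices
\[
S\cup\{a\},\ S\cup\{a,b\},\ S\cup\{b\},\ S\cup\{b,c\},\ S\cup\{c\},\
S\cup\{a,c\}.
\]
If a walk in a layer has five consecutive letters $abcab$, with $a,b,c$
distinct, then it visits all six vertices of a hexagon.

The first lemma is due to Grebennikov and Marciano~\cite{gm}, and we
include their short proof.

\begin{lemma}\label{l1}
There is a random set $D$ of vertices of $L_k(U)$ that never contains
all six vertices of a hexagon, and that contains both ends of any given
edge with probability greater than $0.144$.
\end{lemma}
{\bf Proof:} Choose a vector $w$ and vectors $v_x$, $x\in U$,
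independently and uniformly from $\mathbb F_2^k$. Put a $k$-set in $D$
if its vectors form a basis. Put a $(k-1)$-set in $D$ if its vectors
together with $w$ form a basis. Both ends of a given edge are in $D$
with probability $\frac12\prod_{j=1}^k(1-2^{-j})>0.144$.

Suppose $D$ contains a hexagon, labeled as above. The quotient of
$\mathbb F_2^k$ by the span of the vectors of $S$ has dimension $2$, and
the images of $v_a,v_b,v_c,w$ in it are pairwise linearly independent.
This is impossible, since $\mathbb F_2^2$ has only three nonzero
vectors. \hfill$\square$

\medskip
Fix a linear order on $U$. The {\it parity\/} of the edge
$\{A,A\cup\{x\}\}$ is the parity of $|\{y\in A: y<x\}|$. This is the
coloring of Chung~\cite{chung}. The second part of the next lemma is a
two-color form of the reduction in \cite{amw}.

\begin{lemma}\label{l2}
Consider a reduced closed walk in a layer, all of whose edges have the
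same parity. Its length is not $4$ or $6$. If its length is $10$, then
it visits all six vertices of a hexagon.
\end{lemma}
{\bf Proof:} We have already excluded length $4$. For length $6$ or
$10$, each letter occurs twice. Say that two letters {\it cross\/} if
their occurrences alternate in the cyclic word. The lower ends of the two
edges with letter $x$ differ exactly in the letters that cross $x$. Thus
every letter crosses an even number of smaller letters. This has two
consequences. The total number of crossing pairs is even. Also, not all
pairs cross, as we see by considering the second smallest letter. The
latter excludes $abcabc$.

For length $10$, index the positions by $\mathbb Z_{10}$. The letter at
position $2j$ occurs again at position $2f(j)+5$, where $f$ is a
permutation of $\mathbb Z_5$ with $f(j)\in\{j-1,j,j+1\}$. Such an $f$ is
the identity, a rotation by one step, a transposition of neighbors, or a
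product of two disjoint transpositions of neighbors. Up to cyclic shifts
and renaming of letters, the corresponding words are
\[
abcdeabcde,\qquad aebacbdced,\qquad abcdecbade,\qquad abcdbceade.
\]
In the first word all pairs cross. The second and third words have $5$
and $7$ crossing pairs. So only the fourth can occur, and it contains
$bcdbc$. \hfill$\square$

\medskip
We now turn to $\CT_n$. Regard $\sigma\in S_n$ as a placement of $n$
rooks on an $n\times n$ board, in the cells $(r,\sigma(r))$. A
{\it line\/} is a row or a column. An edge of $\CT_n$ moves two rooks
from two opposite corners of a rectangle to the other two corners.

Fix a partition of the rows into classes $R_0,R_1$, and of the columns
into classes $C_0,C_1$. Call $R_i\times C_j$ {\it block\/} $ij$. An edge
is a {\it cross edge\/} if its rectangle has one corner in each of the
four blocks. A move along a cross edge is {\it raising\/} if it replaces
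rooks in blocks $00$ and $11$ by rooks in blocks $01$ and $10$, and
{\it lowering\/} otherwise. The {\it level\/} of $\sigma$ is the number
of its rooks in block $01$. The level determines the number of rooks in
every block. Let $X_\ell$ be the graph of cross edges between levels
$\ell-1$ and $\ell$.

We use four {\it block maps\/} and four {\it line maps\/}:
\begin{align*}
\beta_{ij}(\sigma)&=\{(r,\sigma(r)): r\in R_i,\ \sigma(r)\in C_j\},\\
\lambda_{R_i}(\sigma)&=\{r\in R_i: \sigma(r)\in C_1\},\\
\lambda_{C_j}(\sigma)&=\{c\in C_j: \sigma^{-1}(c)\in R_1\}.
\end{align*}
Each of them is a graph homomorphism from $X_\ell$ to a single layer of
a hypercube. Under $\beta_{ij}$, the letter of an edge is the corner of
its rectangle in block $ij$. Under $\lambda_W$, it is the line of its
rectangle in the class $W$.

Let $Z$ be a cycle in $X_\ell$ and let $\sigma$ be a vertex of $Z$. The
two edges of $Z$ at $\sigma$ each move two rooks of $\sigma$, and at
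most one rook is moved by both. If there is such a rook and it lies in
block $ij$, we say that $Z$ has a {\it turn of type\/} $ij$ at $\sigma$.
Turns of types $00$ and $11$ occur only on level $\ell-1$. Turns of
types $01$ and $10$ occur only on level $\ell$.

If the two rectangles at $\sigma$ share a line, then both edges move the
rook in that line. This gives the following facts.
\begin{itemize}
\item[(T1)] The walk $\beta_{ij}(Z)$ is reduced unless $Z$ has a turn of
type $ij$.
\item[(T2)] At a turn of type $ij$, the walks $\lambda_{R_i}(Z)$ and
$\lambda_{C_j}(Z)$ repeat a letter, and the other two line walks do not.
At a vertex with no turn, none of the four line walks repeats a letter.
\item[(T3)] At a turn of type $ij$, the two edges move two different
rooks of block $(1-i)(1-j)$.
\end{itemize}

Form a multigraph on the rows used by $Z$ by joining, for each edge of
$Z$, the two rows of its rectangle. A {\it component\/} of $Z$ is the
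vertex set $K$ of a connected component of this multigraph. The rooks in
the rows of $K$ occupy a fixed set of columns throughout $Z$, which we
call the columns of $K$. The placement of these rooks is the
{\it state\/} of $K$. Its {\it profile\/} is
$(n_{00},n_{11},n_{01},n_{10})$, where $n_{ij}$ is the number of these
rooks in block $ij$.

The edges of $Z$ that change the state of $K$ are the {\it steps\/} of
$K$. The two edges at a turn are steps of the same component, and we say
that the turn belongs to that component.

Suppose $K$ has $m$ rows and $s$ steps. Then
\begin{equation}\label{e1}
s\mbox{ is even}\qquad\mbox{and}\qquad s\ge 2m-2.
\end{equation}
Indeed, the $s$ transpositions have product $1$. Multiply them in one at
a time. Each changes the number of cycles by $\pm1$, and the net change
is $0$. The $m-1$ transpositions that join two previously unconnected
sets of rows each decrease the number of cycles, so at least $m-1$
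others increase it.

A {\it break\/} of $K$ is a pair of cyclically consecutive steps of $K$
that are not consecutive in $Z$. There are at most $|Z|-s$ breaks. Along
$Z$, moves are alternately raising and lowering, and no move is
immediately undone. Hence two consecutive steps of $K$ form a break if
both are raising, if both are lowering, or if the second undoes the
first.

Finally, call $K$ {\it narrow\/} if it has only one line in one of the
classes $R_0,R_1,C_0,C_1$. It always has at least one line in each
class, so a component that is not narrow has at least four rows.

\begin{lemma}\label{l3}
Let $Z$ be a cycle in $X_\ell$ of length at most $10$, and let $K$ be a
component with $m$ rows.
\begin{itemize}
\item[(a)] If $m=2$, then $K$ has no turns. If $m=3$, then its turns
have at most one type.
\item[(b)] If $K$ is narrow, then its turns have at most two types.
\item[(c)] If $m=4$ and $K$ is not narrow, then $|Z|=10$ and the turns
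of $K$ have at most two types.
\end{itemize}
\end{lemma}
{\bf Proof:} A turn involves three rows, so there are none if $m=2$. If
$K$ has only one row in $R_i$, then every step of $K$ moves the rook in
that row, and every turn of $K$ has type $i0$ or $i1$. The same
reasoning applies to columns. This proves (b). It also proves (a), since
for $m=3$ some row class and some column class each contain only one
line of $K$.

In (c), $K$ has two lines in each class. Its states are {\it bottom\/},
{\it middle\/} or {\it top\/}, with respective profiles
\[
(2,2,0,0),\qquad(1,1,1,1),\qquad(0,0,2,2).
\]
A middle state allows exactly one raising move and one lowering move, so
every visit to a middle state gives a break. Every second state visited
is a middle state. Thus $s/2\le|Z|-s$, and (\ref{e1}) forces $s=6$ and
$|Z|=10$.

So $K$ makes three visits to bottom or top states. Turns at the bottom
have type $00$ or $11$, and turns at the top have type $01$ or $10$. We
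are done if the three visits are all at the bottom or all at the top.

Otherwise, by symmetry, there is one visit to a bottom state $B$ and
there are two visits to top states. The two top visits are joined
through a middle state, which has only one raising move, so they are
visits to the same state $T$. Hence each of the two steps at $B$ begins
a sequence of two raising moves from $B$ to $T$. Such a sequence pairs
the two rooks of $B$ in block $00$ with the two in block $11$, and the
pairing is determined by $T$. The two steps at $B$ therefore move equal
or disjoint pairs of rooks. So there is no turn at $B$, and only the
types $01$ and $10$ can occur. \hfill$\square$

\begin{lemma}\label{l4}
Let $Z$ be a cycle in $X_\ell$ of length $4$, $6$ or $10$ that has turns
of all four types. Then, for some $W\in\{R_0,R_1,C_0,C_1\}$, the walk
$\lambda_W(Z)$ visits all six vertices of a hexagon.
\end{lemma}
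{\bf Proof:} By (\ref{e1}), the sum of $2m-2$ over all components is at
most $10$. Suppose every component has at most four rows. Then at most
two components have more than two rows, and at most one has four rows.
By Lemma~\ref{l3}, at most three types occur, a contradiction.

So some component $K$ has $m\in\{5,6\}$ rows, and $|Z|=10$. Any other
component has two rows. Hence all turns belong to $K$, and $K$ is not
narrow.

\medskip\noindent{\it Case 1: $m=5$.} Exchanging the names of the two
row classes, or of the two column classes, permutes the line maps and
complements some of them. This does not affect the statement. So we may
assume that $K$ has three lines in each of $R_0$ and $C_0$, and two in
each of $R_1$ and $C_1$. Its states are bottom, middle or top, with
respective profiles
\[
(3,2,0,0),\qquad(2,1,1,1),\qquad(1,0,2,2).
\]
By (T3), a turn of type $00$ occurs only at the bottom, and a turn of
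type $01$ only at the top. So $K$ passes through the middle once going
up and once going down, which gives two breaks. It follows that $K$ has
eight steps and no other breaks. The other two edges of $Z$ form a
component with two rows, and one of these edges lies in each break. Let
$t$ be the row of that component in $R_1$.

A middle state has only one lowering move. So a visit to the middle
between two visits to the bottom would give a third break. Hence $K$
visits the bottom only once, and five of its consecutive states are
\[
T_1,\ M_1,\ B,\ M_2,\ T_2,
\]
where $B$ is at the bottom, $M_1$ and $M_2$ are in the middle, and $T_1$
and $T_2$ are at the top. The breaks are at $M_1$ and $M_2$, and the
turn of type $00$ is at $B$.

By (T3), the steps $M_1B$ and $BM_2$ use different rows of $R_1$, say
$a$ and $b$ respectively. The only rook of $M_1$ in block $11$ is in row
$b$, so the step $T_1M_1$ uses row $b$. In the same way, the step
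$M_2T_2$ uses row $a$. Thus $\lambda_{R_1}(Z)$ has the consecutive
letters
\[
b,\ t,\ a,\ b,\ t,\ a,
\]
and so it visits all six vertices of a hexagon.

\medskip\noindent{\it Case 2: $m=6$.} Now all ten edges of $Z$ are steps
of $K$. By (T3), we have $n_{00},n_{11}\ge2$ on level $\ell-1$, and
$n_{01},n_{10}\ge2$ on level $\ell$. There are six rooks, so the
profiles on the two levels are $(2,2,1,1)$ and $(1,1,2,2)$. Thus $K$ has
three lines in each class, and each of the four line walks lies in a
hexagon.

Suppose that each line walk misses a vertex of its hexagon. Then each is
a closed walk on a path with five vertices, which we identify with
$\{0,1,2,3,4\}$. Taking the four walks together, in the order
$R_0,R_1,C_0,C_1$, we obtain a closed walk of length $10$ in
$\{0,1,2,3,4\}^4$ whose increments lie in $\{\pm1\}^4$. Orient the four
paths so that the first increment is $f_1$, where
\begin{align*}
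f_1&=(1,1,1,1),& f_2&=(-1,1,-1,1),\\
f_3&=(-1,1,1,-1),& f_4&=(1,1,-1,-1).
\end{align*}
These four vectors are pairwise orthogonal.

By (T2), a turn of type $ij$ changes the signs of the coordinates $R_i$
and $C_j$ of the increment. At any other vertex the increment is
unchanged. So every increment is $\pm f_p$ for some $p$, which we call
its {\it axis\/}. A turn on level $\ell-1$ changes the axis by
$1\leftrightarrow2$ or $3\leftrightarrow4$. A turn on level $\ell$
changes it by $1\leftrightarrow3$ or $2\leftrightarrow4$. The axis
therefore moves along the edges of the four-cycle $1,2,4,3$.

Split the walk at its turns into {\it runs\/} of equal increments. A run
has even length exactly when its two ends are on the same level, that
is, when the runs before and after it have the same axis. Since the walk
is closed, each axis has equally many positive and negative increments.
In particular, each axis that is used has at least two runs. Turns occur
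on both levels, so at least three axes are used.

Suppose exactly three axes are used. They form a path in the four-cycle.
The runs on the two end axes have even length, so each end axis has at
least four increments. Every second run is on the central axis, so that
axis has at least four runs. This requires at least $12$ increments,
which is too many.

So all four axes are used. One of them, say $p$, has four increments,
and the other three have two runs of length $1$ each. At a run of length
$1$, the axis continues around the four-cycle in the same direction.
Hence the runs on axis $p$ alternate with triples of increments, each
triple using each of the other three axes once. There are two such
triples. So there are two runs on axis $p$, and their displacements are
$2f_p$ and $-2f_p$.

The displacement of a triple has the form $v=\sum_{q\ne p}\eta_qf_q$,
with $\eta_q=\pm1$. Both $v+2f_p$ and $v-2f_p$ are differences of two
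points of the walk. Consider the $3\times4$ matrix with rows
$\eta_qf_q$, $q\ne p$. The matrix with rows $f_1,\ldots,f_4$ has
orthogonal columns, so any two columns of our $3\times4$ matrix have
inner product $\pm1$. In particular, no two of them are equal or
opposite. Up to sign there are only four vectors in $\{\pm1\}^3$, so one
column is $\pm(1,1,1)$.

Thus some coordinate of $v$ is $\pm3$, and the same coordinate of
$v+2f_p$ or of $v-2f_p$ is $\pm5$. This is impossible for a difference
of two points of $\{0,1,2,3,4\}^4$. \hfill$\square$

\medskip
The last lemma is the standard averaging argument.

\begin{lemma}\label{l5}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. For every graph $H$ with at
least one edge,
\[
\frac{\ex(\CT_n,H)}{e(\CT_n)}\le\frac{\ex(Q_m,H)}{e(Q_m)}.
\]
\end{lemma}
{\bf Proof:} Choose a uniformly random $\sigma\in S_n$ and a uniformly
random sequence of $m$ disjoint transpositions $t_1,\ldots,t_m$. The
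permutations $\sigma\prod_{i\in I}t_i$, for $I\subset\{1,\ldots,m\}$,
span a copy of $Q_m$. Each edge of this copy is uniformly distributed
over the edges of $\CT_n$. An $H$-free subgraph of $\CT_n$ contains at
most $\ex(Q_m,H)$ edges of the copy. Now take expectations.
\hfill$\square$

\section{Proofs of theorems}

\noindent{\bf Proof of Theorem~\ref{t1}:} We construct a random subgraph
$F$ of $\CT_n$. All of the following choices are independent.

First, put each row in $R_0$ or $R_1$, and each column in $C_0$ or
$C_1$, uniformly at random. Next, choose $\delta\in\{0,1\}$ uniformly,
and consider the nonempty graphs $X_\ell$ with
$\ell\equiv\delta\pmod2$. These graphs are vertex-disjoint. For each
such $\ell$ and each of the eight maps, choose a set $D$ as in
Lemma~\ref{l1} in the layer to which $X_\ell$ is mapped. For each of the
four block maps, also choose a parity uniformly at random.

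Put an edge of $X_\ell$ in $F$ if
\begin{itemize}
\item[(i)] under each of the eight maps, both ends of its image lie in
the corresponding set $D$, and
\item[(ii)] under each of the four block maps, its image has the chosen
parity.
\end{itemize}
A given edge of $\CT_n$ is a cross edge with probability $1/4$. So it
belongs to $F$ with probability at least
\[
\frac14\cdot\frac12\cdot(0.144)^8\cdot\left(\frac12\right)^4>10^{-9}.
\]
Hence, for some outcome, $F$ contains at least $10^{-9}e(G)$ edges of
$G$.

Suppose $F$ contains a cycle $Z$ of length $4$, $6$ or $10$. Then $Z$
lies in a single $X_\ell$. If $Z$ has no turn of some type $ij$, then
$\beta_{ij}(Z)$ is a reduced closed walk by (T1), and all its edges have
the same parity by (ii). By Lemma~\ref{l2}, it visits all six vertices
of a hexagon. If instead $Z$ has turns of all four types, then by
Lemma~\ref{l4} one of the line walks visits all six vertices of a
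hexagon. In both cases (i) shows that one of the sets $D$ contains a
hexagon, contrary to Lemma~\ref{l1}. This proves the first assertion.

Taking $G=\CT_n$, we see that $C_4$, $C_6$ and $C_{10}$ have positive
density. For $l=4$ and $l\ge6$, the cycle $C_{2l}$ has zero density by
\cite{clwz}. This also follows from Lemma~\ref{l5}, since
$\ex(Q_m,C_{2l})=o(e(Q_m))$ for these $l$ by \cite{chung,fo}.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t2}:} We begin with the upper bound.
Let $F$ be a $C_4$-free subgraph with $\gamma\,e(\CT_n)$ edges. Choose a
permutation $\sigma$ and a row $r$ independently and uniformly. Let $Y$
be the number of edges of $F$ at $\sigma$ that move the rook in row $r$.
Then ${\rm E}(Y)=\gamma(n-1)$.

The other ends of two such edges differ by a $3$-cycle. There are
$n!{n\choose3}$ unordered pairs of permutations that differ by a
$3$-cycle, and each pair has at most one common neighbor in $F$.
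Therefore
\[
n\cdot n!\cdot{\rm E}{Y\choose2}\le n!{n\choose3}.
\]
By convexity, ${\rm E}(Y)({\rm E}(Y)-1)\le(n-1)(n-2)/3$. It follows that
${\rm E}(Y)\le1+(n-1)/\sqrt3$, which is the required bound.

For the lower bound we use Schur's double cover of $S_n$~\cite{schur} in
its usual matrix form. Let $g_1,\ldots,g_n$ be pairwise anticommuting
matrices with $g_r^2=I$, and put $v_{rr'}=(g_r-g_{r'})/\sqrt2$ for
$r\ne r'$. The group generated by the matrices $\pm v_{rr'}$ has a
homomorphism onto $S_n$, with kernel $\{\pm I\}$, that sends $v_{rr'}$
to $(r\,r')$. We have $v_{rr'}^2=I$, and the matrices of disjoint
transpositions anticommute.

Split the rows into classes $R_0,R_1$ of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. Let $\mathcal T$ be the set of transpositions
$t=(r\,r')$ with $r\in R_0$ and $r'\in R_1$, and write $v_t=v_{rr'}$.
Then $|\mathcal T|\ge\frac12{n\choose2}$. For each $\sigma\in S_n$,
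choose one of its two lifts $L(\sigma)$, independently and uniformly.
Keep the edge $\{\sigma,\sigma t\}$ if $t\in\mathcal T$ and
$L(\sigma t)=L(\sigma)v_t$. This condition is symmetric in the two ends,
and for $t\in\mathcal T$ it holds with probability $1/2$. So for some
choice of lifts we keep at least $e(\CT_n)/4$ edges.

A $4$-cycle of kept edges gives $t_1t_2=t_4t_3$, with all
$t_i\in\mathcal T$, $t_1\ne t_2$ and $t_1\ne t_4$. If $t_1t_2$ is a
$3$-cycle, then these two different factorizations use all three
transpositions on its support. This is impossible, since two of the
three rows lie in the same class. Hence $t_1$ and $t_2$ are disjoint,
$t_3=t_1$, and $t_4=t_2$. Going around the cycle gives
\[
L(\sigma)=L(\sigma)v_{t_1}v_{t_2}v_{t_1}v_{t_2}=-L(\sigma),
\]
a contradiction. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}:} We first show that a cycle $Z$
of length $4$ or $6$ in $X_\ell$ has no turns. Suppose it has a turn,
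belonging to a component $K$. By (\ref{e1}), $K$ has three or four rows,
and any other component has two rows. By Lemma~\ref{l3}(c), $K$ is
narrow. By the symmetry between rows and columns, and between the two
classes, we may assume that $K$ has only one row $r$ in $R_0$.

Every turn of $Z$ then has type $00$ or $01$. By (T2), the walk
$\lambda_{R_1}(Z)$ is reduced, so its word is $abcabc$. Two or three of
these letters are rows of $K$. After renaming, the product of the steps
of $K$ is
\[
\big((r\,a)(r\,b)\big)^2\qquad\mbox{or}\qquad
\big((r\,a)(r\,b)(r\,c)\big)^2.
\]
This is the square of a $3$-cycle or of a $4$-cycle, so it is not the
identity. The contradiction shows that $Z$ has no turns. In particular,
$\lambda_{R_0}(Z)$ is reduced.

Now choose the classes and $\delta$ as in the proof of Theorem~\ref{t1},
and choose one parity uniformly at random. Keep the edges of the graphs
$X_\ell$, $\ell\equiv\delta\pmod2$, whose images under $\lambda_{R_0}$
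have that parity. By Lemma~\ref{l2}, the resulting graph contains
neither $C_4$ nor $C_6$. Each edge of $\CT_n$ is kept with probability
$\frac14\cdot\frac12\cdot\frac12$. So for some outcome at least
$e(G)/16$ edges of $G$ are kept. \hfill$\square$

\section{Further research}

Theorem~\ref{t1} decides which even cycles have positive density in
$\CT_n$, but we have not determined any of the three densities. The
asymptotic bounds are now $1/4$ and $1/\sqrt3$ for $C_4$, and $1/16$ and
$0.36577$ for $C_6$. For $C_{10}$ our lower bound is surely far from the
truth. It would be interesting to know whether any of these densities is
strictly smaller than the corresponding density in the hypercube.

By Lemma~\ref{l5}, a graph with zero density in $Q_n$ has zero density
in $\CT_n$. Theorem~\ref{t1} and the results for the hypercube show that
the converse holds for even cycles. Does it hold for all subgraphs of
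hypercubes?

There is also a coloring problem. The edges of $Q_n$ can be colored with
a bounded number of colors so that no $C_4$ or $C_6$ is
monochromatic~\cite{chung,conder}. Alon, Radoi\v ci\'c, Sudakov and
Vondr\'ak~\cite{arsv} showed that this is impossible for $C_{10}$, and
so it is impossible for $C_{10}$ in $\CT_n$ as well. Can the edges of
$\CT_n$ be colored with a bounded number of colors so that no $C_4$, or
no $C_6$, is monochromatic? Our constructions do not answer this, since
no bounded number of row partitions separates all pairs of rows.

\end{document}
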